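# Universal compacta beyond quasi-finite complexes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *compactum* is a compact metrizable space. For a CW complex $L$, let $\mathcal C(L)$ be the class of compacta $X$ with $\operatorname{e-dim}X\le L$. A member of a class is *universal* if every member embeds in it.

**Known results.** Karasev and Valov [KV1, Theorem 2.1], extending work of Chigogidze [C2] and Karasev [K], proved that the following are equivalent:

1. $L$ is quasi-finite.
2. $\operatorname{e-dim}\beta X\le L$ whenever $\operatorname{e-dim}X\le L$.
3. Some member of $\mathcal C(L)$ has an $L$-invertible map onto the Hilbert cube $I^\omega$ (and similarly in every weight).

Consequently $\mathcal C(L)$ has a universal element if $L$ is quasi-finite. We call such classes $\mathcal C(L)$ *quasi-finite classes*. Versions for families of maps are in [CD2].

For countable $L$ there are two partial converses. First, $L$ is quasi-finite if every metrizable compactification of a separable metrizable space with $\operatorname{e-dim}\le L$ is dominated by one in $\mathcal C(L)$ [KV1, CD2]. Second, $L$ is quasi-finite if $\mathcal C(L)$ has a universal element which is also an absolute extensor for Polish spaces with $\operatorname{e-dim}\le L$ [KV2]. To my knowledge, every class $\mathcal C(L)$ previously known to have a universal element is quasi-finite.

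**New results.** We first strengthen the Karasev–Valov theorem: an arbitrary compactification can replace $\beta X$.

**Theorem A.** *For any CW complex $L$ the following are equivalent.*

* *(a) $L$ is quasi-finite.*
* *(b) Every Tychonoff space with $\operatorname{e-dim}\le L$ embeds in some compact Hausdorff space with $\operatorname{e-dim}\le L$.*
* *(c) Every $K\in\mathcal C(L)$ lies in some $P\in\mathcal C(L)$ such that $K\subset P$ is $L$-connected.*

*If $L$ is countable, it suffices to assume (b) for separable metrizable spaces.*

The implication (a)⇒(c) is in [KV1], and (c)⇒(a) for countable $L$ is in [KV2].

Thus a countable $L$ is quasi-finite exactly when some member of $\mathcal C(L)$ contains all *separable metrizable* spaces with $\operatorname{e-dim}\le L$. Our main results show that containing all *compacta* is strictly weaker, and decide when it is possible in two basic families.

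**Theorem B.** *Let $n\ge2$ and let $G\neq0$ be an abelian group. The class of compacta with $\dim_G\le n$ has a universal element if and only if $G$ is a $\mathbb Q$-vector space. In particular, there is a universal compactum for $\dim_{\mathbb Q}\le n$, although this class is not quasi-finite.*

**Theorem C.** *Let $L$ be simply connected, and suppose that the members of $\mathcal C(L)$ have bounded covering dimension. Put $D(G)=\max\{\dim_GX: X\in\mathcal C(L)\}$.*

* *(i) $\mathcal C(L)$ has a universal element if and only if $D(\mathbb Z_{p^\infty})\ge\min\{D(\mathbb Q),D(\mathbb Z/p)\}$ for every prime $p$.*
* *(ii) $\mathcal C(L)$ is a quasi-finite class if and only if $D(\mathbb Q)=D(\mathbb Z)$ and $D(\mathbb Z_{p^\infty})=D(\mathbb Z/p)$ for every prime $p$.*

For example, $\mathcal C(S^3\vee K(\mathbb Q,2))$ has a universal element and is not quasi-finite. The class $\mathcal C(S^3\vee K(\mathbb Z_{p^\infty},2))$ has no universal element. This answers Dydak's Problem 9.9 in [Dy] negatively for compacta. That problem asks whether a universal space exists whenever the extension type is bounded by that of a finite non-contractible complex.

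**Relation to a paper of Rubin.** The abstract of [R] asserts that there is no universal compactum for $\dim_G\le n$ for *any* $G\ne0$ and $n\ge2$. I cite it from memory and have not been able to examine its proof. Theorem B contradicts that assertion for $G=\mathbb Q$. I claim no priority for the negative half of Theorem B, but because of the conflict I prove it independently.

We do not treat $n=1$ in Theorem B.

## 2. Preliminaries

Cohomology is Čech cohomology, with integer coefficients unless stated otherwise. Facts (F1)–(F4) are standard; see [Dr].

**(F1)** $\mathcal C(L)$ is closed under closed subspaces and limits of inverse sequences. It contains every compactum that is a countable union of its members. Also $\mathcal C(\bigvee L_i)=\bigcap\mathcal C(L_i)$. The following are equivalent: $\dim_GX\le n$; $X\in\mathcal C(K(G,n))$; $H^{n+1}(X,A;G)=0$ for all closed $A$. If $\dim X<\infty$, then $\dim X=\dim_{\mathbb Z}X$.

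**(F2)** For compact pairs there is an exact sequence
$$0\to H^j(X,A)\otimes G\to H^j(X,A;G)\to\operatorname{Tor}(H^{j+1}(X,A),G)\to0 .$$

**(F3)** (Bockstein.) We have $\dim_G=\sup_{H\in\sigma(G)}\dim_H$, where $\sigma(G)$ is a set of *Bockstein groups* $\mathbb Q,\mathbb Z_{(p)},\mathbb Z/p,\mathbb Z_{p^\infty}$. It contains one of the three groups attached to $p$ unless $G$ is uniquely $p$-divisible, and $\sigma(\mathbb Z)=\{\mathbb Z_{(p)}\}_p$. Moreover,
$$\dim_{\mathbb Z_{p^\infty}}\le\dim_{\mathbb Z/p}\le\dim_{\mathbb Z_{p^\infty}}+1,\qquad \dim_{\mathbb Z_{p^\infty}}\le\max\{\dim_{\mathbb Q},\dim_{\mathbb Z_{(p)}}-1\},$$
$$\max\{\dim_{\mathbb Q},\dim_{\mathbb Z/p}\}\le\dim_{\mathbb Z_{(p)}}\le\max\{\dim_{\mathbb Q},\dim_{\mathbb Z_{p^\infty}}+1\}.$$

**(F4)** (Dranishnikov.) For simply connected $L$ and a finite-dimensional compactum $X$, the following are equivalent: $X\in\mathcal C(L)$; $\dim_{H_j(L)}X\le j$ for all $j\geq 1$; $\dim_{\pi_j(L)}X\le j$ for all $j\geq 1$. Also, every bounded system of positive integers satisfying the inequalities in (F3) is realized by a finite-dimensional compactum.

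**(F5)** (Mod $p$ Hurewicz theorem [N].) Let $F$ be simply connected and $b\le\infty$. Then $\tilde H_k(F;\mathbb Z/p)=0$ for all $k<b$ if and only if, for $2\le k<b$, the group $\pi_kF$ is $p$-divisible and $\pi_{k-1}F$ has no $p$-torsion.

**(F6)** (A form of the Sullivan conjecture [M, FM]; see [CD1, §2].) If $J$ is a simply connected finite complex with finite homotopy groups, then $\operatorname{Map}_*(K(\mathbb Z^r,2),J)$ is weakly contractible.

### Complexes over a complex

We use constructions of Edwards–Walsh type. Let $K$ be a finite simplicial complex. Simplices are closed, and the *carrier* of a point is the smallest simplex containing it.

A *complex over $K$* is a simplicial complex $M$ with a continuous map $\pi:M\to K$ such that $M_A=\pi^{-1}(A)$ is a subcomplex for every subcomplex $A\subset K$.

A *block lift* of $f:Z\to K$ is a map $f':Z\to M$ with $f'(f^{-1}\sigma)\subset M_\sigma$ for all simplices $\sigma$. If every $M_\sigma$ is nonempty and $Z\in\mathcal C(M_\sigma)$, then block lifts exist, by induction over the skeleta of $K$.

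To *attach a cone over $\sigma$*, take a map from a finite polyhedron to $M_\sigma$, approximate it simplicially, and attach its simplicial mapping cone [H, §2.C]. Extend $\pi$ so that all new points go to the interior of $\sigma$.

Suppose $E$ is obtained from a skeleton of $K$ by successively attaching countably many cones. A *finite stage* of $E$ consists of that skeleton and finitely many of the cones, each attached within the stage. There are countably many finite stages, and every compact subset of $E$ lies in one.

A *tower* is a sequence $T_0\leftarrow T_1\leftarrow\cdots$ of finite complexes, each a complex over its predecessor, with this mesh condition: for $i\ge1$ and $j\le i$, the projection $\pi^i_j:T_i\to T_j$ sends simplices to sets of diameter $<2^{-i}$. In an inductive construction we can always arrange this by subdividing.

**Lemma 2.1.** *Let $Y$ be the limit of a tower. Suppose that, for infinitely many $i$, the map*
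$$H^{n+1}(T_i,A;G)\to H^{n+1}(T_{i+1},(T_{i+1})_A;G)$$
*is zero for every subcomplex $A$. Then $\dim_GY\le n$.*

*Proof.* Let $B\subset Y$ be closed, and let $A_i$ be the union of the simplices of $T_i$ that meet the projection of $B$. Then $A_{i+1}\subset(T_{i+1})_{A_i}$ and $B=\varprojlim A_i$. So $H^{n+1}(Y,B;G)=\varinjlim H^{n+1}(T_i,A_i;G)=0$. ∎

**Lemma 2.2.** *Let $p$ be a prime and $a\ge2$. There is a finite complex $W=W(K;p,a)$ over $K$, with $\dim W\le\dim K$, such that for each subcomplex $A$:*

1. *$W_A$ is obtained from $A^{(a)}$ by attaching cones on spheres of dimension $\ge a$;*
2. *$W_A\to A$ is a $\mathbb Z[1/p]$-homology isomorphism;*
3. *$H^{a+1}(K,A;\mathbb Z/p)\to H^{a+1}(W,W_A;\mathbb Z/p)$ is zero.*

*Proof.* Start with $K^{(a)}$ and treat the simplices $\tau$ of dimension $d>a$ in order of dimension. Inductively, $W_{\partial\tau}\to\partial\tau$ is a $\mathbb Z[1/p]$-homology isomorphism of simply connected complexes. By Serre's theorem it is an isomorphism on $\pi_*\otimes\mathbb Z[1/p]$. So some map $S^{d-1}\to W_{\partial\tau}$ projects to a map of degree $p^k$ with $k\ge1$. Attach its cone over $\tau$.

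The five lemma shows that (2) is preserved. Filtering $W$ by the preimages of skeleta gives a cellular cochain complex with one generator for each simplex. The cochain map in degree $a+1$ is divisible by $p$, which gives (3). ∎

## 3. Universal elements without invertible maps

**Proposition 3.1.** *Let $\mathcal C=\mathcal C(L)$. Suppose a countable family $\mathcal Y\subset\mathcal C$ has these properties.*

* *(U1) Every map from a member of $\mathcal C$ to a finite polyhedron is a uniform limit of maps that factor through members of $\mathcal Y$.*
* *(U2) For $Y\in\mathcal Y$ and $\varepsilon>0$ there are a finite polyhedron $T$, a map $r:Y\to T$ and $\delta>0$ as follows. For every $Z\in\mathcal C$ and $u:Z\to T$ there is $\hat u:Z\to Y$ such that $d(u(z),r(y))<\delta$ implies $d(\hat u(z),y)<\varepsilon$.*

*Then $\mathcal C$ has a universal element.*

*Proof.* For $Y,Y'\in\mathcal Y$ fix a countable dense set of maps $Y'\to Y$, and call these maps *listed*. An *$\eta$-map* is a map whose fibres have diameter $<\eta$. On a compactum this is an open condition. Fix $X\in\mathcal C$.

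*Step 1. Given $f:X\to Y\in\mathcal Y$ and $\varepsilon,\eta>0$, there are an $\eta$-map $f':X\to Y'\in\mathcal Y$ and a listed $g:Y'\to Y$ with $d(gf',f)<\varepsilon$.*

Take $T,r,\delta$ from (U2) and an $\eta$-map $e:X\to I^k$. By (U1), approximate $(rf,e):X\to T\times I^k$ by $(u,v)\circ f'$, where $f':X\to Y'\in\mathcal Y$. Do this so closely that $d(uf',rf)<\delta$ and $vf'$ is an $\eta$-map. Then $f'$ is an $\eta$-map and $d(\hat uf',f)<\varepsilon$. Take a listed $g$ sufficiently close to $\hat u$.

*Step 2. $X$ embeds in the limit of a sequence of members of $\mathcal Y$ with listed bonding maps.*

By (U1) there is a $1$-map $f_1:X\to Y_1\in\mathcal Y$. Having chosen a $1/i$-map $f_i:X\to Y_i$, choose $\delta_i>0$ such that every map at distance $\le\delta_i$ from $f_i$ is a $1/i$-map. Step 1 and uniform continuity give a $1/(i+1)$-map $f_{i+1}:X\to Y_{i+1}$ and a listed map $Y_{i+1}\to Y_i$ such that
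$$d(g_j^{i+1}f_{i+1},\,g^i_jf_i)<2^{-i}\delta_j\qquad(j\le i).$$
Here $g^i_j:Y_i\to Y_j$ are the composite bonding maps. The maps $F_j=\lim_i g^i_jf_i$ are compatible, and $F_j$ is a $1/j$-map. Hence they embed $X$ in $\varprojlim Y_j$.

*Step 3. One member of $\mathcal C$ contains all these limits.*

There are countably many finite strings $Y_1\leftarrow\dots\leftarrow Y_k$ of listed maps. Enumerate them as $t_1,t_2,\dots$, each after its proper initial segments. Let $Y(t)$ be a copy of the last space of $t$.

Put $U_0=\{*\}$ and $U_n=U_{n-1}\sqcup Y(t_n)$. Retract $U_n$ onto $U_{n-1}$ using the last map of $t_n$, viewed as a map $Y(t_n)\to Y(t_n^-)$, where $t_n^-$ is $t_n$ with its last space removed. If $t_n$ has length one, send $Y(t_n)$ to $*$.

Then $U=\varprojlim U_n\in\mathcal C$. Suppose $t_{n_1},t_{n_2},\dots$ are the initial segments of an infinite sequence. The bonding map $U_{n_{k+1}}\to U_{n_k}$ restricts to the given map $Y(t_{n_{k+1}})\to Y(t_{n_k})$. So the limit of that sequence embeds in $U$. ∎

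## 4. The existence theorem

Fix the following data:

* an integer $q\ge2$ and $m\in\{q,q+1,\dots,\infty\}$;
* for each prime $p$, a number $b_p$ with $q\le b_p\le m$;
* a set $S$ of primes and integers $a_p\ge2$ for $p\in S$, where $b_p=m$ for $p\in S$.

If $m=\infty$, we require $S=\emptyset$ and all $b_p=\infty$. Let $\mathcal C$ be the class of compacta satisfying
$$\dim\le m,\qquad\dim_{\mathbb Q}\le q,\qquad\dim_{\mathbb Z_{(p)}}\le b_p\ \ (\text{all }p),\qquad\dim_{\mathbb Z/p}\le a_p\ \ (p\in S).$$
By (F1) it has the form $\mathcal C(L)$. For $m=\infty$ it is the class $\dim_{\mathbb Q}\le q$.

**Theorem 4.1.** *$\mathcal C$ has a universal element.*

We use three definitions.

* A compact pair $(Z,A)$ is *small* if $H^j(Z,A;\mathbb Q)=0$ for $j>q$, and $H^j(Z,A;\mathbb Z_{(p)})=0$ for all $p$ and $j>b_p$.
* A space $F$ is *admissible* if it is $(q-1)$-connected and $\tilde H_k(F;\mathbb Z/p)=0$ for all $p$ and $k<b_p$.
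* A finite complex $M$ over $K$ is *good* if $\dim M\le m$, each $M_\sigma$ is nonempty and simply connected, and each $(M_\sigma,M_{\partial\sigma})$ is small.

If $M$ is good, then every pair $(M,M_A)$ is small, by excision and exact sequences of triples.

**Lemma 4.2.** *If $(Z,A)$ is small and $F$ is admissible, then $H^{j+1}(Z,A;\pi_jF)=0$ for all $j$.*

*Proof.* We may assume $j\ge q$. For $i>q$, the group $H^i(Z,A)$ is torsion, and it has $p$-torsion only if $i\le b_p$. By (F5), $\pi_jF$ is $p$-divisible if $j+1\le b_p$, and has no $p$-torsion if $j+2\le b_p$. So $H^{j+1}(Z,A)\otimes\pi_jF$ and $\operatorname{Tor}(H^{j+2}(Z,A),\pi_jF)$ both vanish. Apply (F2). ∎

We now build a complex $E(K)$ over $K$. Let $P^k(p)=S^{k-1}\cup_pe^k$. Start with $K^{(q)}$ and treat the simplices $\sigma$ of dimension $>q$ in order of dimension. Attach over $\sigma$ a cone on each homotopy class of maps $P^k(p)\to E_\sigma$, for all $p$ and $q\le k<b_p$. Repeat this countably many times, so that every such map becomes null-homotopic.

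**Lemma 4.3.** *Each $E(K)_\sigma$ is admissible, and each finite stage of $E(K)$ is good. Every map $Z\to K$ with $Z\in\mathcal C$ has a block lift to a finite stage.*

*Proof.* Up to homotopy, a cone on $P^k(p)$ adds cells of dimensions $k\ge q$ and $k+1\le b_p$. So $E_\sigma$ and its finite stages are $(q-1)$-connected, like $\sigma^{(q)}$. The relative cohomology of such a cone is $\mathbb Z/p$, in degree $k+1\le b_p$. Hence finite stages are good.

For $q\le k<b_p$ we have $[P^k(p),E_\sigma]=*$. The cofibre sequence of $P^k(p)$ then shows that $\pi_kE_\sigma$ is $p$-divisible and $\pi_{k-1}E_\sigma$ has no $p$-torsion. By (F5), $E_\sigma$ is admissible.

For the last assertion it suffices to show that $Z\in\mathcal C(E_\sigma)$. If $m<\infty$, this follows from Lemma 4.2 and (F4).

If $m=\infty$, then $\tilde H_*(E_\sigma)$ is uniquely divisible, so it equals $\tilde H_*(\sigma^{(q)};\mathbb Q)$. Thus $E_\sigma$ is homotopy equivalent to a finite wedge of rational spheres $S^q_{\mathbb Q}$. For odd $q$, $S^q_{\mathbb Q}=K(\mathbb Q,q)$. For even $q$, it is a principal $K(\mathbb Q,2q-1)$-fibration over $K(\mathbb Q,q)$. The only obstructions to extending a map $A\to S^q_{\mathbb Q}$ over $Z$ therefore lie in $H^{q+1}(Z,A;\mathbb Q)$ and $H^{2q}(Z,A;\mathbb Q)$. Both groups vanish, and the wedge formula in (F1) finishes the proof. ∎

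The next lemma is the key step. A good complex can be mapped into the construction $E$ at an arbitrarily fine scale, with an error that does not depend on that scale.

**Lemma 4.4.** *Let $M$ be good over $K$, let $T$ be any subdivision of $M$, and let $\rho:E(T)\to T$ be the projection. There is a map $s:M\to E(T)$ with $\rho s(M_\sigma)\subset M_\sigma$ for every simplex $\sigma$ of $K$.*

*Proof.* For a subcomplex $A\subset T$, let $H_*(\rho_A)$ be the relative homology of $\rho_A:E(T)_A\to A$. We claim that
$$H_j(\rho_A;\mathbb Z)=0\ \ (j\le q),\qquad H_j(\rho_A;\mathbb Z/p)=0\ \ (j\le b_p).\tag{1}$$
For a simplex $\tau$ we have $H_j(\rho_\tau)=\tilde H_{j-1}(E(T)_\tau)$, so (1) follows from admissibility. The general case follows by induction on the number of simplices. Indeed, if $A=A'\cup\tau$ and $A'\cap\tau=\partial\tau$, there is an exact sequence
$$H_j(\rho_{A'})\oplus H_j(\rho_\tau)\to H_j(\rho_A)\to H_{j-1}(\rho_{\partial\tau}).$$

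Now take $A=M_\sigma$. It is simply connected. So is $E(T)_A$, which is obtained from $A^{(q)}$ by attaching cones on connected complexes. Let $F_\sigma$ be the homotopy fibre of $\rho_A$. By (1) and the relative Hurewicz theorem, $F_\sigma$ is $(q-1)$-connected. By the Serre spectral sequence, the first nonzero group $\tilde H_k(F_\sigma;\mathbb Z/p)$, if there is one, is isomorphic to $H_{k+1}(\rho_A;\mathbb Z/p)$. So $F_\sigma$ is admissible.

Let $\tilde E_\sigma\to M_\sigma$ be the mapping path fibration of $\rho_A$. Its points are pairs $(e,\gamma)$, with $e\in E(T)_A$ and $\gamma$ a path in $M_\sigma$ starting at $\rho(e)$. If $\sigma'$ is a face of $\sigma$, then $\tilde E_{\sigma'}\subset\tilde E_\sigma$.

We construct compatible sections by induction on $\dim\sigma$. The sections for the proper faces give a section of $\tilde E_\sigma$ over $M_{\partial\sigma}$. The obstructions to extending it lie in $H^{j+1}(M_\sigma,M_{\partial\sigma};\pi_jF_\sigma)$, with constant coefficients because $M_\sigma$ is simply connected. These groups vanish by Lemma 4.2. The first coordinate of the resulting sections is $s$. ∎

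**Lemma 4.5.** *Let $M$ be good over $K$. There is a tower with $T_0=K$, with $T_1$ a subdivision of $M$, and with limit $Y(M)\in\mathcal C$, that has the following property.*

$(*)$ *For $i\ge1$, $Z\in\mathcal C$ and $f:Z\to T_i$, there is $\hat f:Z\to Y(M)$ such that the $(i-1)$-st coordinate of $\hat f(z)$ lies in the carrier of $\pi^i_{i-1}f(z)$ for every $z$.*

*Proof.* If $S\neq\emptyset$, choose a sequence $(p_i)$ in $S$ containing each element infinitely often. Put $N_1=M$.

Suppose $N_i$ is good over $T_{i-1}$. Let $T_i$ be a subdivision of $N_i$ satisfying the mesh condition. Lemma 4.4 gives $s_i:T_i\to E(T_i)$, whose image lies in a finite stage $M_{i+1}$. Put
$$N_{i+1}=W(M_{i+1};p_i,a_{p_i}),$$
or $N_{i+1}=M_{i+1}$ if $S=\emptyset$.

Then $N_{i+1}$ is good over $T_i$. Its blocks are simply connected by Lemma 2.2(1). The cohomological conditions for $\mathbb Q$ and for primes other than $p_i$ follow from Lemma 2.2(2). The condition at $p_i$ holds because $\dim N_{i+1}\le m=b_{p_i}$.

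The limit has dimension $\le m$. It belongs to $\mathcal C$ by Lemma 2.1, goodness, and Lemma 2.2(3).

To prove $(*)$, put $f_i=f$. For $k\ge i$, let $f_{k+1}:Z\to N_{k+1}$ be a block lift of $s_kf_k:Z\to M_{k+1}$. If $S=\emptyset$, take $s_kf_k$ itself. Otherwise the lift exists by (F4), because the blocks of $N_{k+1}$ over $M_{k+1}$ are $(a_{p_k}-1)$-connected and their reduced homology groups are finite $p_k$-groups.

Lemma 4.4 now gives, for every simplex $\sigma$ of $T_{k-1}$,
$$\pi^k_{k-1}f_k(z)\in\sigma\ \Longrightarrow\ \pi^{k+1}_{k-1}f_{k+1}(z)\in\sigma.\tag{2}$$
By (2) and the mesh condition, the sequence $(\pi^k_jf_k)_k$ converges uniformly for each $j$. The limits define $\hat f:Z\to Y(M)$.

Let $\tau$ be the carrier of $\pi^i_{i-1}f(z)$. Its preimage in each $T_{k-1}$, $k\ge i$, is a subcomplex. So (2) shows inductively that $\pi^k_{i-1}f_k(z)\in\tau$ for all $k\ge i$. The limit also lies in $\tau$. ∎

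*Proof of Theorem 4.1.* Let $\mathcal Y$ consist of one space $Y(M)$ for each isomorphism type of finite complex $K$ and each finite stage $M$ of $E(K)$. This family is countable.

For (U1), let $f$ map $X\in\mathcal C$ to a polyhedron with a fine triangulation $K$. Block-lift $f$ to a finite stage $M$ by Lemma 4.3, and apply $(*)$ with $i=1$. The composite $X\to Y(M)\to K$ sends each $x$ into the carrier of $f(x)$.

For (U2), choose $i$ so large that two points of $Y(M)$ are $\varepsilon$-close whenever their $(i-1)$-st coordinates lie in intersecting simplices. Let $r:Y(M)\to T_i$ be the projection. Choose $\delta$ so that $\delta$-close points of $T_i$ project to points of $T_{i-1}$ with intersecting carriers. Then $(*)$ gives (U2).

Proposition 3.1 now applies. ∎

## 5. A diagonal argument and the proof of Theorem B

In Sections 5 and 6, "factors" means "factors up to homotopy".

**Lemma 5.1.** *Let $U$ be a compactum and $(T_r)$ a tower with limit in $\mathcal C(L)$. Suppose that for every $r\ge1$, every closed $B\subset U$ and every $g:B\to T_0$, there are $X\in\mathcal C(L)$ and a map $X\to T_r$ whose composite to $T_0$ does not factor through $g$. Then some member of $\mathcal C(L)$ does not embed in $U$.*

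*Proof.* Fix a countable base of $U$. Let $B$ range over the finite unions of closures of basic sets, and $g$ over representatives of the countable set $[B,T_0]$. Enumerate these pairs as $(B_r,g_r)$, $r\ge1$. Choose $X_r\to T_r$ for $(B_r,g_r)$ by the hypothesis, and put
$$X=\varprojlim\,(T_r\sqcup X_1\sqcup\dots\sqcup X_r).$$
The bonding map sends $T_r$ and $X_r$ to $T_{r-1}$ and fixes the other summands. Then $X$ is the union of $\varprojlim T_r$ and the $X_r$, so $X\in\mathcal C(L)$.

Suppose $X\subset U$. The projection $X\to T_0$ extends over a neighbourhood of $X$. Hence, for some $r$, we have $X\subset B_r$ and the projection is homotopic to $g_r|X$. Restricting to $X_r$ gives a contradiction. ∎

The use of (F6) in the next lemma follows Dydak–Walsh [DW] and Levin [Le].

**Lemma 5.2.** *Let $u:F\to J$ be a map of simply connected finite complexes with finite homotopy groups. Let $K$ be a finite complex and $f:K\to J$ a map that does not factor through $u$. Then there is a tower starting at $K$, with limit $X$, such that $\dim_{\mathbb Z}X\le2$ and the composite $X\to J$ does not factor through $u$.*

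*Proof.* Build $\pi:E\to K$ from $K^{(2)}$ as follows. Over each $\sigma$, in order of dimension, attach cones on spheres of dimension $\ge3$ until $E_\sigma$ is a $K(\mathbb Z^r,2)$.

Let $R$ be $F$ or $J$. By (F6), each map $\operatorname{Map}(\sigma,R)\to\operatorname{Map}(E_\sigma,R)$ is a weak equivalence. Mapping spaces turn unions of subcomplexes into homotopy pullbacks. So $\operatorname{Map}(K,R)\to\operatorname{Map}(E,R)$ is a weak equivalence, by induction on the number of simplices. Hence $f\pi$ does not factor through $u$.

Write $E$ as an increasing union of finite stages $M_k$. The sets $[M_k,R]$ and the fundamental groups of $\operatorname{Map}(M_k,R)$ are finite. The Milnor sequence therefore gives $[E,R]=\varprojlim[M_k,R]$.

Suppose every $f\pi|M_k$ factored through $u$. The finite nonempty sets of homotopy classes of factorizations would have a nonempty inverse limit, and $f\pi$ would factor. So $f\pi|M$ does not factor for some finite stage $M$. Also $H^3(M,M_A)=0$ for all subcomplexes $A$, since up to homotopy no 3-cells were used.

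Subdivide $M$ and iterate. Lemma 2.1 gives $\dim_{\mathbb Z}X\le2$ for the limit $X$. A factorization on $X$ would already exist at a finite level of the tower, so there is none. ∎

**Proposition 5.3.** *If $U$ is a compactum with $\dim_{\mathbb Z/p}U<\infty$, then some compactum with $\dim_{\mathbb Z}\le2$ does not embed in $U$.*

*Proof.* Let $d=\dim_{\mathbb Z/p}U$, and let $J$ be a triangulated Moore space $M(\mathbb Z/p,d+2)$. Apply Lemma 5.2 with $f=\mathrm{id}_J$ and $F$ a point. This gives a tower with $T_0=J$, whose limit has $\dim_{\mathbb Z}\le2$, and in which every $T_r\to J$ is essential.

Fix $r$, a closed $B\subset U$ and $g:B\to J$. Put $s=\dim T_r+2$. The groups $\pi_jJ$ are finite $p$-groups and vanish for $j\le d$. Thus $H^j(B;\pi_jJ)=0$ for all $j$, and $g$ lifts to the $s$-connected cover $J\langle s\rangle$.

This cover has finite reduced homology groups. By homology decomposition [H, §4.H], it is homotopy equivalent to an increasing union of finite $s$-connected complexes with finite reduced homology groups, and hence with finite homotopy groups. Since $B$ is compact, $g$ factors through a map $u:F\to J$ from one of these complexes.

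Every map $T_r\to F$ is null-homotopic, so $T_r\to J$ does not factor through $u$. Lemma 5.2 gives $X\to T_r$ with $\dim_{\mathbb Z}X\le2$ such that $X\to J$ does not factor through $u$, and hence not through $g$. Apply Lemma 5.1 with $L=K(\mathbb Z,2)$. ∎

For $q\ge2$, (F4) provides a compactum $X_{p,q}$ with
$$\dim=\dim_{\mathbb Z_{(p)}}=q+1,\qquad\dim_{\mathbb Z/p}=\dim_{\mathbb Z_{p^\infty}}=q,$$
and with all other Bockstein dimensions equal to $1$.

**Lemma 5.4.** *A class that contains $X_{p,q}$, and all of whose members have $\dim_{\mathbb Q}\le q$, is not quasi-finite.*

*Proof.* Otherwise, by [KV1, Theorem 2.1], there are a member $Y$ and a map $v:Y\to S^{q+1}$ through which all maps from members lift. Let $\iota$ generate $H^{q+1}(S^{q+1},*)$. The class $v^*\iota\in H^{q+1}(Y,v^{-1}(*))$ has some finite order $N$.

By Hopf's theorem, every class in $H^{q+1}(X_{p,q},A)$ is induced from $\iota$, so it is killed by $N$. But for some closed $A$ this group is a nonzero divisible $p$-group. This is a contradiction. ∎

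*Proof of Theorem B.* If $G$ is a $\mathbb Q$-vector space, then $\dim_G=\dim_{\mathbb Q}$. Theorem 4.1 with $q=n$ and $m=\infty$ gives a universal element. The class is not quasi-finite by Lemma 5.4.

Otherwise $G$ is not uniquely $p$-divisible for some $p$. By (F3), $\dim_GU\le n$ implies $\dim_{\mathbb Z/p}U\le n+1$. Proposition 5.3 gives $X$ with $\dim_GX\le\dim_{\mathbb Z}X\le2$ that does not embed in $U$. ∎

## 6. Proof of Theorem C

The function $D$ satisfies the inequalities in (F3). It is at least $2$ on Bockstein groups, because $I^2\in\mathcal C(L)$. By (F3) and (F4), a finite-dimensional compactum $X$ satisfies
$$X\in\mathcal C(L)\iff\dim_GX\le D(G)\text{ for all Bockstein groups }G.\tag{3}$$

### Sufficiency in (i)

Put $q=D(\mathbb Q)$, $m=D(\mathbb Z)$ and
$$S=\{p: D(\mathbb Z_{p^\infty})=D(\mathbb Z/p)<D(\mathbb Z_{(p)})\}.$$
For $p\in S$ put $a_p=D(\mathbb Z/p)$ and $b_p=m$. For $p\notin S$ put $b_p=D(\mathbb Z_{(p)})$.

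The class $\mathcal C$ of Section 4 contains $\mathcal C(L)$. Conversely, let $X\in\mathcal C$. We check (3) at each prime, using (F3).

* If $p\in S$, then $\dim_{\mathbb Z_{p^\infty}}X\le\dim_{\mathbb Z/p}X\le a_p$, and $\dim_{\mathbb Z_{(p)}}X\le\max\{q,a_p+1\}\le D(\mathbb Z_{(p)})$.
* If the three values of $D$ at $p$ are equal, then all three dimensions of $X$ are at most this value $b_p$.
* Otherwise $D(\mathbb Z_{p^\infty})=D(\mathbb Z/p)-1$, and this number is at least $q$ by hypothesis. Hence $b_p=D(\mathbb Z/p)>q$. So $\dim_{\mathbb Z/p}X\le b_p$, and $\dim_{\mathbb Z_{p^\infty}}X\le\max\{q,b_p-1\}=D(\mathbb Z_{p^\infty})$.

Thus $\mathcal C(L)=\mathcal C$, and Theorem 4.1 applies.

### Necessity in (i)

Suppose the inequality fails at $p$. Then
$$3\le a:=D(\mathbb Z/p)=D(\mathbb Z_{p^\infty})+1\le D(\mathbb Q).$$
Build a tower with $T_0=S^a$ and $T_{r+1}$ a subdivision of $W(T_r;\ell_r,2)$, where each prime occurs infinitely often among the $\ell_r$. Its limit has $\dim\le a$ and $\dim_{\mathbb Z/\ell}\le2$ for all primes $\ell$. By (3), it belongs to $\mathcal C(L)$.

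Let $U\in\mathcal C(L)$. We verify the hypothesis of Lemma 5.1 for given $r$, $B\subset U$ and $g:B\to S^a$.

Let $\iota$ generate $H^a(S^a)$, and let $\alpha\in H^a(T_r)$ be its pullback. The bonding maps are rational homology isomorphisms, so $\langle\alpha,z\rangle\ne0$ for some $z\in H_a(T_r)$. Choose $e$ with $p^e\nmid\langle\alpha,z\rangle$.

Since $\dim_{\mathbb Z_{p^\infty}}B<a$, (F2) gives $H^a(B)\otimes\mathbb Z_{p^\infty}=0$. So $p^kg^*\iota\in p^{k+e}H^a(B)$ for some $k$. Put $R=\mathbb Z/p^{k+e}$. Then
$$p^kg^*\iota=0\text{ in }H^a(B;R),\qquad p^k\alpha\ne0\text{ in }H^a(T_r;R).\tag{4}$$

Now use Section 4 with the data $q=2$, $m=b_p=a$, $b_\ell=2$ for $\ell\ne p$, and $S=\emptyset$. The proof of (1) applies to any finite complex $K$. Together with the coefficient exact sequences, it shows that $H_a(E(K);R)\to H_a(K;R)$ is onto. The same is then true for some finite stage $M$. Since $H^a(-;R)=\operatorname{Hom}(H_a(-;R),R)$ on finite complexes, $H^a(K;R)\to H^a(M;R)$ is injective.

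Iterate this step, starting at $K=T_r$, to obtain a tower with limit $X$. The map $H^a(T_r;R)\to H^a(X;R)$ is injective. By (4), the composite $X\to S^a$ does not factor through $g$.

Finally, $\dim X\le a$. Lemma 2.1 gives $\dim_{\mathbb Q}X\le2$ and $\dim_{\mathbb Z_{(\ell)}}X\le2$ for $\ell\ne p$. By (F3), $\dim_{\mathbb Z_{p^\infty}}X\le a-1$. So $X\in\mathcal C(L)$ by (3), and Lemma 5.1 shows that $U$ is not universal.

### Part (ii)

Suppose $\mathcal C(L)$ is quasi-finite, and put $q=D(\mathbb Q)$. If $D(\mathbb Z_{(p)})>q$ for some $p$, then $D(\mathbb Z_{p^\infty})\ge q$ by (F3). Then $X_{p,q}\in\mathcal C(L)$, contrary to Lemma 5.4. Hence $D(\mathbb Q)=D(\mathbb Z)$. The class has a universal element, so (i) gives $D(\mathbb Z_{p^\infty})=D(\mathbb Z/p)$ for every $p$.

Conversely, suppose these equalities hold. By (3) and (F4), $\mathcal C(L)=\mathcal C(L')$ for
$$L'=S^{D(\mathbb Z)}\vee\bigvee_pM(\mathbb Z/p,D(\mathbb Z/p)).$$
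Every finite subcomplex of $L'$ lies in a finite subwedge, which is a retract of $L'$. So $L'$ is quasi-finite. ∎

## 7. Proof of Theorem A

Spaces are now Tychonoff, and we use the definitions of [KV1].

* $\operatorname{e-dim}X\le L$ means that, for every $h:X\to[0,1]$ and every map $f:\{h>0\}\to L$, the restriction $f|\{h=1\}$ extends over $X$.
* Call a map $g$ from a closed set $A\subset X$ to a compactum $K$ *tame* if $\varphi g$ extends over $X$ for every $\varphi:K\to\mathbb R$. Equivalently, $g$ extends to a map $X\to I^\omega\supset K$.
* A pair of compacta $K\subset P$ is *$L$-connected* if every tame map $A\to K$ extends to $X\to P$ whenever $\operatorname{e-dim}X\le L$.
* $L$ is *quasi-finite* if each finite subcomplex $K$ lies in a finite subcomplex $P$ with $K\subset P$ $L$-connected.

The implication (a)⇒(b) is part of [KV1, Theorem 2.1]. The next lemma adapts the adjunction construction of [KV1, Proposition 2.4] to non-compact spaces.

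**Lemma 7.1.** *Let $K\subset I^\omega$ be a nonempty member of $\mathcal C(L)$, and let $G:X\to I^\omega$ be a map with $\operatorname{e-dim}X\le L$. There are a space $Z\supset K$ with $\operatorname{e-dim}Z\le L$ and a map $c:X\to Z$ equal to $G$ on $G^{-1}(K)$. If $X$ is separable metrizable, so is $Z$.*

*Proof.* Use a metric on $I^\omega$ bounded by $1$. Embed $X$ in a cube $I^\Lambda$, with $\Lambda$ countable if possible. Put
$$c(x)=\big(G(x),\,d(G(x),K)\cdot x\big),\qquad Z=c(X)\cup(K\times\{0\})\subset I^\omega\times I^\Lambda.$$
Let $\mathrm{pr}:Z\to I^\omega$ be the projection and $t(z)=d(\mathrm{pr}(z),K)$. Then $c$ is a homeomorphism over $\{t>0\}$. The sets $\{t\le\delta\}$ form a neighbourhood base of $K=\{t=0\}$.

Let $h:Z\to[0,1]$ and $f:\{h>0\}\to L$ be given. Since $K\in\mathcal C(L)$, there is a map $e$ from a neighbourhood of $K$ in $I^\omega$ to a finite subcomplex $L_0\subset L$ that agrees with $f$ on $K\cap\{h\ge1/2\}$.

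Some neighbourhood of $L_0$ in $L$ deformation retracts to $L_0$, and sufficiently close maps into $L_0$ are homotopic. Hence, for small $\delta$, the maps $e\circ\mathrm{pr}$ and $f$ are homotopic on $\{t\le2\delta,\ h\ge1/2\}$.

Define $f_1$ on $\{t\le2\delta\}\cup\{h\ge3/4\}$ as follows. It is $e\circ\mathrm{pr}$ where $h\le1/2$, it is $f$ where $h\ge3/4$, and in between it is the homotopy at time $4h-2$.

Since $\operatorname{e-dim}X\le L$, the restriction of $f_1c$ to $c^{-1}(\{t\le\delta\}\cup\{h=1\})$ extends to $F:X\to L$. The maps $Fc^{-1}$ on $\{t>0\}$ and $f_1$ on $\{t<\delta\}$ agree on their overlap. Together they extend $f|\{h=1\}$ over $Z$. ∎

**(b)⇒(c).** Let $K\in\mathcal C(L)$ be nonempty and embedded in $I^\omega$. Given $G:X\to I^\omega$ as in Lemma 7.1, use (b) to embed $Z$ in a compact $Z'$ with $\operatorname{e-dim}Z'\le L$. Extend the inclusion $K\to I^\omega$ over $Z'$. By the factorization theorem of [LRS], this extension factors through some $P\in\mathcal C(L)$. Thus:

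$(\dagger)$ *There are $P\in\mathcal C(L)$ containing $K$ and a map $X\to P$ equal to $G$ on $G^{-1}(K)$.*

Suppose (c) fails for $K$. The compacta $P\in\mathcal C(L)$ containing $K$ form a set, up to homeomorphism fixing $K$. For each of them, choose a tame map witnessing that $K\subset P$ is not $L$-connected, and extend it to $G_P:X_P\to I^\omega$. Apply $(\dagger)$ to the topological sum of all the $G_P$. The resulting $P$ admits an extension of its own witness, a contradiction.

If $L$ is countable, there is an $L$-invertible map $G:X\to I^\omega$ with $X$ Polish and $\operatorname{e-dim}X\le L$ [C1, Propositions 4.9 and 5.9]. For this $G$, statement $(\dagger)$ uses (b) only for a separable metrizable space. Any tame map into $K$ can be extended into $I^\omega$, lifted to $X$, and then sent to $P$. So (c) holds under the weaker hypothesis too.

**(c)⇒(a).** First note that tame maps on finitely many zero-sets which agree on overlaps glue to a tame map. Indeed, let $A_i=d_i^{-1}(0)$ with $d_i\ge0$, and let $\varphi_1,\varphi_2:X\to\mathbb R$ agree on $A_1\cap A_2$. Then $(d_2\varphi_1+d_1\varphi_2)/(d_1+d_2)$ extends continuously over $A_1\cap A_2$ and equals $\varphi_i$ on $A_i$.

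Let $K\subset L$ be a finite subcomplex. Embed it in some $\mathbb R^k$, with a compact triangulated neighbourhood $N$ and a retraction $r:N\to K$.

We build a compactum $Y\in\mathcal C(L)$ and a map $u:Y\to N$, writing $Y_A=u^{-1}(A)$. Over each vertex take a point. For each further simplex $\sigma$, in order of dimension, use (c) to attach $Y_\sigma\in\mathcal C(L)$ along $Y_{\partial\sigma}$ so that $Y_{\partial\sigma}\subset Y_\sigma$ is $L$-connected. Extend $u$ by sending the new points to the interior of $\sigma$.

Use (c) once more to obtain an $L$-connected pair $Y\subset Y'$ with $Y'\in\mathcal C(L)$. Extend $ru$ to $v:Y'\to L$, and choose a finite subcomplex $P\supset K\cup v(Y')$. We show that $K\subset P$ is $L$-connected.

Let $\operatorname{e-dim}X\le L$ and let $g:A\to K$ be tame. Extend $g$ to $G:X\to\mathbb R^k$. Induction over the simplices, with the gluing remark, gives a tame map $G':G^{-1}(N)\to Y$ that sends each $G^{-1}(\sigma)$ into $Y_\sigma$. Extend $G'$ to $X\to Y'$ and compose with $v$. This gives $w:X\to P$ with $w=ruG'$ on $G^{-1}(N)$.

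Choose $\lambda:\mathbb R^k\to[0,1]$ equal to $1$ on $K$ and to $0$ outside $\operatorname{int}N$. For $x\in G^{-1}(N)$, the points $G(x)$ and $uG'(x)$ lie in a common simplex, so we may put
$$\bar g(x)=r\big(\lambda(Gx)\,G(x)+(1-\lambda(Gx))\,uG'(x)\big).$$
Elsewhere put $\bar g=w$. Then $\bar g:X\to P$ is continuous and extends $g$. ∎
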